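\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\WA}{\mathit{WA}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Inf}{\mathsf{Inf}}

\title{A Short Proof of Divide-and-Conquer B\"uchi Determinization Based on Chains of Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Li, Turrini, Feng, Vardi and Zhang showed that a B\"uchi automaton can be determinized one strongly connected component (SCC) at a time, at a cost that depends on the type and size of each SCC.
We give a short, self-contained proof of their theorem.
For every type of SCC we keep a list of sets of states and update it by one rule: apply the subset construction to each set, append some new sets, and delete empty and repeated sets.
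In a nondeterministic SCC, which is the hard case, the sets form a chain under inclusion, and each set together with the next smaller one behaves as a breakpoint construction.
This gives correctness directly, and counting chains gives the size bound with the original constants.
Safra trees and split trees are not needed.
The resulting automaton already has a Rabin condition, with at most $2n$ colors instead of $3n+1$ for an input with $n$ states.
\end{abstract}

\section{Introduction}

Nondeterministic B\"uchi automata (NBAs)~\cite{Buc62} are a standard way of describing $\omega$-regular properties.
Reactive synthesis~\cite{PR89} and other applications need a deterministic automaton for the same property.
McNaughton~\cite{McN66} proved that one exists if a richer acceptance condition is allowed.
Safra~\cite{Saf88} built one with $2^{O(n\log n)}$ states from an NBA with $n$ states, and Piterman's variant~\cite{Pit07}, as analyzed by Schewe~\cite{Sch09}, is a parity automaton with $O((n!)^2)$ states.
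A second family of constructions descends from the work of Muller and Schupp~\cite{MS95,KW08,FKVW15,LP19a}.

Li, Turrini, Feng, Vardi and Zhang~\cite{LTFVZ22} obtained a bound that reflects the strongly connected components (SCCs) of the input.
Let $W$ be the set of states in inherently weak SCCs, and among the other SCCs let $D^1,\dots,D^d$ be the deterministic ones and $N^1,\dots,N^k$ the nondeterministic ones.
Their main theorem~\cite[Theorem~1]{LTFVZ22} provides an equivalent deterministic Emerson-Lei automaton with at most
\begin{equation}\label{eq:bound}
  3^{|W|}\cdot\Big(\prod_{i=1}^{d}3\cdot|D^i|!\Big)\cdot\Big(\prod_{j=1}^{k}2\cdot(|N^j|!)^2\Big)
\end{equation}
states and $3n+1$ colors.
Their proof uses a different construction for each type of SCC.
Most of the work goes into the nondeterministic type, which contains the general determinization problem.
There, states are labelled by lists of integers that are extended, compared, truncated and renumbered at each step.
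The labellings are counted by translating them into trees and quoting~\cite{Sch09}.

In this paper we prove the theorem with a single construction, and K\"onig's lemma is the only outside result we use.
The idea is to let the tracked sets overlap.
The constructions cited above remove a state from one set when it also occurs in a preferred set, and their proofs must show that acceptance survives this pruning.
We never remove a state from a set.
Each set follows the ordinary subset construction, and there are few sets because they are nested.

\paragraph*{\bf Contributions.}
First, we give one update rule and one acceptance condition for all three types of SCCs; the types differ only in how arriving runs are admitted.
Second, we prove correctness for nondeterministic SCCs from one identity between neighboring sets of a chain, and obtain the factor $2\cdot(|N|!)^2$ by an elementary count (cf.\ Lemma~\ref{lem:nac}).
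Third, we derive the bound~\eqref{eq:bound} for every NBA, with a Rabin condition of at most $n$ pairs (cf.\ Theorem~\ref{thm:main}), so the separate conversion to Rabin automata in~\cite[Theorem~2]{LTFVZ22} is not needed.

The theorem of~\cite{LTFVZ22} is phrased for the automaton built in that paper.
We replace the construction along with the proof, keeping the same decomposition and the same bound.
On nondeterministic SCCs our automaton is essentially the Muller-Schupp automaton of L\"oding and Pirogov~\cite{LP19a} in another representation; our contribution is this representation and the proof it allows (see Section~\ref{sec:related}).
Complete proofs are given in Appendix~\ref{app:proofs}.

\section{Preliminaries}

An NBA over a finite alphabet $\Sigma$ is a tuple $\A=(Q,\iota,\delta,F)$ with a finite set of states $Q$, an initial state $\iota$, transitions $\delta\subseteq Q\times\Sigma\times Q$ and accepting transitions $F\subseteq\delta$.
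For $X\subseteq Q$, we write $\delta(X,a)$ for the set of $a$-successors of $X$, and $F(X,a)$ for the set of those reached by an accepting transition.
A \emph{run} over $w\in\Sigma^\omega$ is a sequence of states $\rho$ with $\rho[0]=\iota$ and $(\rho[t],w[t],\rho[t+1])\in\delta$ for all $t$.
It is \emph{accepting} if it takes accepting transitions infinitely often, and $\mathsf{L}(\A)$ is the set of words that have an accepting run.

In a \emph{deterministic Emerson-Lei automaton} (DELA), each transition carries a set of colors.
Acceptance is a positive Boolean formula over the atoms $\Fin(c)$ and $\Inf(c)$, which say that color $c$ is seen finitely often and infinitely often, respectively.
A DELA is a \emph{Rabin} automaton if the formula is a disjunction of pairs $\Fin(c)\wedge\Inf(c')$.
It is a \emph{parity} automaton if the colors are integers and the formula says that the least color seen infinitely often is even.

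All SCCs are maximal.
An SCC is \emph{accepting} if it contains an accepting transition.
It is \emph{inherently weak} (an IWC) if all of its cycles contain an accepting transition or none does.
Every other SCC is accepting.
We call it a \emph{deterministic accepting} SCC (DAC) if each of its states has, for each letter, at most one successor inside the SCC, and a \emph{nondeterministic accepting} SCC (NAC) otherwise.
Let $W$ be the union of the IWCs and $\WA$ the union of the accepting IWCs.
The \emph{blocks} of $\A$ are the set $\WA$, the DACs and the NACs.
They are pairwise disjoint.

A run cannot return to an SCC that it has left, so it eventually stays in one SCC, which is accepting if the run is.
In an accepting IWC some cycle, and hence every cycle, contains an accepting transition.
This gives the following standard fact.

\begin{proposition}\label{prop:blocks}
Every accepting run eventually stays in a block.
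Every run that visits $\WA$ infinitely often is accepting.
\end{proposition}

We may therefore assume that \emph{all transitions between states of $\WA$ are accepting}, since adding them to $F$ creates no new accepting run.

\section{Determinization of the Individual SCCs}\label{sec:sccs}

Fix a word $w$ and a block $C$.
The states reached at \emph{level} $t$ form the set $S_t$, where $S_0=\{\iota\}$ and $S_{t+1}=\delta(S_t,w[t])$.
A \emph{path from level $t$ to level $s$} is a path of $\A$ that reads $w[t]\cdots w[s-1]$.

At level $t$ we keep a \emph{record} $L_t$, which is a possibly empty list of distinct nonempty subsets of $S_t\cap C$, called its \emph{entries}.
For a set $X\subseteq C$ considered at level $t$, let
\[
  X'=\delta(X,w[t])\cap C \qquad\text{and}\qquad X^F=F(X,w[t])\cap C .
\]
For an entry $X$ of $L_t$, let $X^-$ be the union of the entries of $L_t$ that are proper subsets of $X$, and let
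\[
  X^*=(X^-)'\cup X^F, \qquad\text{so that}\qquad (X^-)'\subseteq X^*\subseteq X' .
\]
The entry $X$ is \emph{green} if $X^*=X'$.

\begin{definition}\label{def:update}
Let $L_t=(E_1,\dots,E_m)$.
The record $L_{t+1}$ is obtained from the list
\[
  E_1',\ \dots,\ E_m',\quad E_1^*,\ \dots,\ E_m^*,\quad \text{the admitted sets}
\]
by deleting every set that is empty or also occurs further to the left.
The \emph{admitted sets} are:
\begin{itemize}
\item for $C=\WA$, the set $S_{t+1}\cap C$ if $m=0$, and none otherwise;
\item for a DAC, the singleton subsets of $S_{t+1}\cap C$, in a fixed order;
\item for a NAC, the set $S_{t+1}\cap C$.
\end{itemize}
The record $L_0$ is obtained by the same rule with $m=0$ and with $S_0$ in place of $S_{t+1}$.
\end{definition}

We will see in each of the three cases that a record has at most $|C|$ entries.
At level $t$, a position $i\in\{1,\dots,|C|\}$ is \emph{green} if $i\le m$ and $E_i$ is green.
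It is \emph{red} if $i>m$ or one of $E_1',\dots,E_i'$ is deleted.
A position may be both.
The step from $L_t$ to $L_{t+1}$ carries the color $\mathsf{g}_{C,i}$ for each green position $i$ and the color $\mathsf{r}_{C,i}$ for each red position $i$.
The acceptance formula of the block is
\[
  \Acc_C=\bigvee_{i=1}^{|C|}\big(\Fin(\mathsf{r}_{C,i})\wedge\Inf(\mathsf{g}_{C,i})\big).
\]

A \emph{thread} is an infinite sequence $X_t,X_{t+1},\dots$, starting at any level $t$, in which $X_s$ is an entry of $L_s$ and $X_{s+1}=X_s'$ for all $s\ge t$.
If the image $X'$ of an entry is nonempty, it is an entry of the next record.
So the iterated images of an entry either become empty or form a thread.
Two threads that agree at one level agree at all later levels, and we say that they \emph{merge}.

\begin{lemma}\label{lem:threads}
Suppose that all records have at most $|C|$ entries.
(1) $\Acc_C$ holds if and only if some thread is green infinitely often.
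(2) Up to merging, there are at most $|C|$ threads.
\end{lemma}

The reason is that a thread can only move to the left in the list, and does so exactly when its position is red; see Appendix~\ref{app:threads}.
After this lemma, the order of the list plays no further role in the correctness proofs.

\subsection{Successors inside IWCs}

Let $C=\WA$.
All transitions inside $C$ are accepting, so $X^*=X'$ and every entry is green.
The sets $E_i^*$ are therefore always deleted, and a record has at most one entry.
This entry follows the subset construction until it becomes empty, and is then restarted.
We have recovered the construction of Miyano and Hayashi~\cite{MH84}.

\begin{lemma}\label{lem:iwc}
(1) Some accepting run over $w$ eventually stays in $\WA$ if and only if $\Acc_{\WA}$ holds.
(2) Over all words and levels, the pair $(S_t\cap W,L_t)$ takes at most $3^{|W|}$ values.
\end{lemma}

A run that stays in $\WA$ is caught by the next restart, if there is one, and keeps the entry nonempty from then on; see Appendix~\ref{app:iwc}.

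\subsection{Successors inside DACs}

Let $C=D$ be a DAC.
If $X$ is a singleton, then $X'$ and $X^*$ have at most one element.
By induction, the entries of $L_t$ are exactly the singleton subsets of $S_t\cap D$.
So a record lists the current states of $D$, oldest run first, and has at most $|D|$ entries.

\begin{lemma}\label{lem:dac}
(1) Some accepting run over $w$ eventually stays in $D$ if and only if $\Acc_D$ holds.
(2) Over all words and levels, there are at most $3\cdot|D|!$ records.
\end{lemma}

Here threads are simply the tails of runs that stay in $D$, and a thread is green when the run takes an accepting transition; see Appendix~\ref{app:dac}.

\subsection{Successors inside NACs}\label{sec:nac}

Let $C=N$ be a NAC.
We show by induction that \emph{the entries of each record form a chain under inclusion}.
The record $L_0$ has at most one entry.
Suppose that the entries of $L_t$, sorted by size, are $K_1\subsetneq\dots\subsetneq K_m$.
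Then $K_{i+1}^-=K_i$, so
\begin{equation}\label{eq:chain}
  K_1^*\subseteq K_1'\subseteq K_2^*\subseteq K_2'\subseteq\dots\subseteq K_m^*\subseteq K_m'\subseteq S_{t+1}\cap N .
\end{equation}
The entries of $L_{t+1}$ are the nonempty sets in~\eqref{eq:chain}, which completes the induction.
In particular, $L_t$ has at most $|N|$ entries, their union is $S_t\cap N$, and $X^-$ is either empty or the next smaller entry below $X$.

If $K_i^*\neq K_i'$, then $K_i^*$ is the largest set in~\eqref{eq:chain} that is properly contained in $K_i'$.
Hence every thread $X$ satisfies
\begin{equation}\label{eq:break}
  X_{s+1}^-=(X_s^-)'\cup X_s^F \qquad\text{whenever $X_s$ is not green.}
\end{equation}
This is the update of a breakpoint construction.
The set $X^-$ collects the states that are reached from $X$ through an accepting transition, and $X$ turns green when the collection fills it.
Each set of the chain thus serves as the breakpoint set of the one above it.

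\begin{lemma}\label{lem:nac}
(1) Some accepting run over $w$ eventually stays in $N$ if and only if $\Acc_N$ holds.
(2) Over all words and levels, there are at most $2\cdot(|N|!)^2$ records.
\end{lemma}

The idea for~(1) is that the finitely many threads are ordered by inclusion.
The least thread $X$ containing an accepting run must keep turning green, for otherwise the run would fall into $X^-$ and lie in a smaller thread.
Conversely, if $X$ keeps turning green and $Y$ is the thread just below it, then the states of $X\setminus Y$ are reached again and again through accepting transitions.
For~(2), a chain of nonempty proper subsets that is not maximal can be extended in at least two ways, so the $(|N|!)^2$ records of full length dominate the count.
The proof is in Appendix~\ref{app:nac}.

As an example, let $Q=N=\{p,q\}$ and $\iota=p$, with the nonaccepting transitions $(p,a,p)$, $(p,b,p)$, $(p,a,q)$, $(q,b,p)$ and the accepting transition $(q,a,q)$.
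This NBA accepts the words in which $aa$ occurs infinitely often.
Reading $aa$ leads from the record $(\{p\})$ through $(\{p,q\})$ to $(\{p,q\},\{q\})$.
A further $a$ leaves this record unchanged, with position~$2$ green and no position red.
On $b$, both entries have the image $\{p\}$, so position~$2$ is red and we return to $(\{p\})$; position~$1$ is green because $\{p,q\}^*=\{q\}'=\{p\}$.
Thus $a^\omega$ is accepted through position~$2$, and $(aab)^\omega$ through position~$1$.

\section{Determinization of the Whole NBA}

Let $\A$ have $n$ states, DACs $D^1,\dots,D^d$ and NACs $N^1,\dots,N^k$.
The DELA $\A^{\mathsf E}$ maintains the records of all blocks side by side.

\paragraph*{\bf Macrostates.}
A state of $\A^{\mathsf E}$, or \emph{macrostate}, consists of a set $P\subseteq W$ and one record for each block.
The initial macrostate consists of $\{\iota\}\cap W$ and the records $L_0$.
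We keep only the reachable macrostates.

\paragraph*{\bf Transition function.}
Let $S$ be the union of $P$ and all entries of the records of the DACs and NACs.
On a letter $a$, replace $P$ by $\delta(S,a)\cap W$ and update each record by Definition~\ref{def:update}, with $a$ for $w[t]$ and $\delta(S,a)$ for $S_{t+1}$.
The blocks share no information other than $S$.

\paragraph*{\bf Colors and acceptance formula.}
A transition carries the colors produced by all the blocks.
The acceptance formula is the disjunction of $\Acc_C$ over all blocks~$C$.

\begin{theorem}\label{thm:main}
For every NBA $\A$ with $n$ states, the DELA $\A^{\mathsf E}$ satisfies the following.
(1) $\mathsf{L}(\A^{\mathsf E})=\mathsf{L}(\A)$.
(2) $\A^{\mathsf E}$ has at most
\[
  3^{|W|}\cdot\Big(\prod_{i=1}^{d}3\cdot|D^i|!\Big)\cdot\Big(\prod_{j=1}^{k}2\cdot(|N^j|!)^2\Big)
\]
macrostates and at most $2n$ colors, and it is a Rabin automaton with at most $n$ pairs.
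\end{theorem}

The treatment of NACs does not use strong connectivity.
Applied to all of $Q$, it also proves the $O((n!)^2)$ bound of~\cite{Pit07,Sch09}.

\begin{corollary}\label{cor:parity}
Every NBA with $n$ states has an equivalent deterministic parity automaton with at most $2\cdot(n!)^2$ states and $2n+1$ colors.
\end{corollary}

\section{Related Work}\label{sec:related}

The bound~\eqref{eq:bound} and the plan of determinizing the blocks independently are due to Li et al.~\cite{LTFVZ22}.
On IWCs and DACs our rule produces essentially their constructions.
L\"oding and Pirogov~\cite{LP19b} had earlier given special treatment to these types of SCCs, and to runs arriving from other SCCs, using one ranking shared by all components.

Two of our tools are classical.
Running several copies of a deterministic automaton and dropping a copy when it meets an older one goes back to the early proofs of McNaughton's theorem~\cite{McN66,Cho74}.
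In the form of Lemma~\ref{lem:threads}, it underlies Piterman's dynamic names~\cite{Pit07} and the determinization of limit-deterministic automata~\cite{EKRS17,HSD18}.
Extracting a run from infinitely many breakpoints by K\"onig's lemma is also standard~\cite{MH84,Saf88,CY95}.
Combining the two tools naively gives a doubly exponential bound, because there are exponentially many breakpoint pairs to list.
Taking the pairs to be neighbors in one chain leaves at most $|N|$ of them.

The closest work for NACs is the simplified Muller-Schupp construction of L\"oding and Pirogov~\cite[Section~3]{LP19a}.
The differences $K_i\setminus K_i^-$ in our chain correspond to the sets of their \emph{ranked slices}, which are levels of the reduced split tree of K\"ahler and Wilke~\cite{KW08}, and our positions correspond to their ranks.
Their update keeps the leftmost occurrence of each state, splits each set, moves the ranks of emptied sets to a neighbor, and normalizes the ranks.
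For nested sets, the first of these operations disappears and the last two become the deletion of empty and repeated sets.
They derive correctness from a more general construction with an additional merge operation, and the size bound from a bijection with ranked Safra trees and the count in~\cite{Sch09}.

Fogarty, Kupferman, Vardi and Wilke~\cite{FKVW15} order runs by lexicographic profiles, prune the run DAG, and pass to a tree of bounded width.
They label this tree using global information and then show how to compute the labels level by level.
Our threads play the role of their labels, and their rule for passing labels on already uses the successors of an upward closed set of states.
Wilke~\cite{Wil16} likewise reduces the problem to trees of bounded width and then builds an automaton for such trees.
Both proofs have two stages: the pruned tree preserves acceptance, and the automaton detects an accepting branch of the tree.
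Identity~\eqref{eq:break} relates the automaton to the runs of $\A$ in one stage.
We are not aware of an earlier proof along these lines.

\section{Conclusion and Future Work}

We have proved the determinization theorem of Li et al.\ with one rule on lists of sets.
The nondeterministic case rests on the chain~\eqref{eq:chain}, which bounds the number of records and yields the breakpoint identity~\eqref{eq:break}.
Our results concern the size bound only.
How the automata compare in practice with those of~\cite{LTFVZ22} remains to be tested.

\appendix

\section{Formal Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:threads}}\label{app:threads}

Let a thread be at position $i$ of $L_t$.
If $i$ is not red, then $E_1',\dots,E_i'$ all survive, and the thread is at position $i$ of $L_{t+1}$.
If $i$ is red, fewer than $i$ of these sets survive.
The leftmost copy of the nonempty set $E_i'$ is among the survivors, so the thread moves to a smaller position.
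Hence every thread eventually settles at one position, which is never red from then on.
Threads that settle at the same position merge, which proves~(2).

If a thread is green infinitely often, then so is the position where it settles, and $\Acc_C$ holds.
Conversely, if position $i$ is never red from level $t$ on, then the $i$-th entries of $L_t,L_{t+1},\dots$ exist and form a thread, which is green whenever $i$ is.
This proves~(1).
\qed

\subsection{Proof of Lemma~\ref{lem:iwc}}\label{app:iwc}

\subsubsection*{Statement (1): correctness.}
All entries are green, and all runs that eventually stay in $\WA$ are accepting.
By Lemma~\ref{lem:threads}, it suffices to show that such a run exists if and only if a thread exists.

In a thread $X_t,X_{t+1},\dots$, each state of $X_{s+1}$ has a $w[s]$-predecessor in $X_s$.
K\"onig's lemma gives an infinite path through these sets.
It starts in $S_t$, so it is the tail of a run.

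Conversely, let a run $\rho$ stay in $\WA$ from level $t$ on.
If no $L_s$ with $s\ge t$ is empty, then nothing more is admitted, and the entries of these records form a thread.
If some such $L_s$ is empty, then $S_{s+1}\cap\WA$ is an entry of $L_{s+1}$.
It contains $\rho[s+1]$, so its iterated images are nonempty and form a thread.

\subsubsection*{Statement (2): complexity.}
The pair is determined by saying, for each state of $W$, whether it lies outside $S_t$, in the only entry of $L_t$, or in $S_t$ but in no entry.
\qed

\subsection{Proof of Lemma~\ref{lem:dac}}\label{app:dac}

\subsubsection*{Statement (1): correctness.}
The entries of $L_t$ are the singleton subsets of $S_t\cap D$, and $D$ is deterministic.
So $\{q_t\},\{q_{t+1}\},\dots$ is a thread exactly when $q_tq_{t+1}\cdots$ lies in $D$ and is the tail of a run.
For a singleton $X$ we have $X^-=\emptyset$ and $X^*=X^F$.
Thus the thread is green at level $s$ exactly when $(q_s,w[s],q_{s+1})\in F$.
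Now apply Lemma~\ref{lem:threads}.

\subsubsection*{Statement (2): complexity.}
With $r=|D|$, the number of lists of distinct states of $D$ is $\sum_{m=0}^{r}r!/(r-m)!\le e\cdot r!\le 3\cdot r!$.
\qed

\subsection{Proof of Lemma~\ref{lem:nac}}\label{app:nac}

\subsubsection*{Statement (1): correctness.}
For threads $X$ and $Y$, write $Y<X$ if $Y_s\subsetneq X_s$ for all large $s$.
Entries of one record are comparable, and taking images preserves inclusion, so any two threads either merge or are related by $<$.
By Lemma~\ref{lem:threads}(2), the threads form a finite linear order up to merging.
By Lemma~\ref{lem:threads}(1), we must show that some accepting run eventually stays in $N$ if and only if some thread is green infinitely often.

\paragraph{From a run to a thread.}
Let $\rho$ be an accepting run that stays in $N$ from level $t_0$ on.
Say that a thread $X$ \emph{covers} $\rho$ if $\rho[s]\in X_s$ for all large $s$.
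For $t\ge t_0$, every entry of $L_t$ that contains $\rho[t]$ starts a thread covering $\rho$, and $S_t\cap N$ is such an entry.
Let $X$ be a least thread covering $\rho$, and suppose that $X$ is green only finitely often.

Choose $t\ge t_0$ such that $\rho[t]\in X_t$, the transition of $\rho$ at level $t$ is accepting, and no $X_s$ with $s\ge t$ is green.
By~\eqref{eq:break}, $\rho[t+1]\in X_{t+1}^-$.
So $X_{t+1}^-$ is an entry, and it starts a thread $U$ covering $\rho$.
By~\eqref{eq:break} and induction, $U_s\subseteq X_s^-\subsetneq X_s$ for all $s>t$.
Hence $U<X$, contradicting the choice of~$X$.

\paragraph{From a thread to a run.}
All paths in this part lie inside $N$.
We first unfold~\eqref{eq:break}.

\medskip\noindent\textbf{Claim.}
\emph{Let $Z$ be a thread that starts at level $t$ and is green at least once.
For all large $s$, every state of $Z_s$ is the end of a path from level $t$ to level $s$ that starts in $Z_t^-$, or starts in $Z_t$ and takes an accepting transition.}
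\medskip

Let $R_s$ be the set of ends of such paths.
Then $R_t=Z_t^-$ and $R_{s+1}=R_s'\cup Z_s^F$.
Let $g$ be the first level at which $Z$ is green.
By~\eqref{eq:break} and induction, $R_s=Z_s^-$ for $t\le s\le g$.
Therefore $R_{g+1}=Z_g^*=Z_{g+1}$.
Since $R_s'\subseteq R_{s+1}$, it follows that $Z_s\subseteq R_s$ for all $s>g$, which proves the claim.

Now let $X$ be a thread that is green infinitely often.
Let $Y$ be a greatest thread with $Y<X$; if there is none, put $Y_s=\emptyset$ for all $s$.
Choose $t_0$ such that $B_s=X_s\setminus Y_s$ is defined and nonempty for all $s\ge t_0$.
We show:
\begin{quote}
$(\ast)$ For every $t\ge t_0$ there is $s>t$ such that every state of $B_s$ is the end of a path from level $t$ to level $s$ that starts in $B_t$ and takes an accepting transition.
\end{quote}
Among the entries of $L_t$ that start a thread merging with $X$, let $Z_t$ be the smallest, and let $Z$ be its thread.
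The entry $X_t$ is a candidate, so $Z_t\subseteq X_t$.
By minimality, the iterated images of $Z_t^-$ either become empty or form a thread strictly below $X$.
In both cases they are contained in $Y_s$ for all large $s$.
Since $Z$ merges with $X$, it is green infinitely often.
Take $s>t$ so large that the image of $Z_t^-$ at level $s$ lies in $Y_s$, that $Z_s=X_s$, and that the conclusion of the claim holds.

Let $q\in B_s$, and consider the path to $q$ given by the claim.
As $q\notin Y_s$, this path starts neither in $Z_t^-$ nor in $Y_t$.
So it starts in $Z_t\setminus Y_t\subseteq B_t$ and takes an accepting transition.
This proves~$(\ast)$.

Iterating $(\ast)$ gives levels $t_0<t_1<\cdots$ such that every state of $B_{t_{i+1}}$ is reached from a state of $B_{t_i}$ by a path with an accepting transition.
The sets $B_{t_i}$ are finite and nonempty, so by K\"onig's lemma we can choose one such path for each $i$ so that they join into an infinite path.
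It starts in $B_{t_0}\subseteq S_{t_0}$, so it is the tail of an accepting run that eventually stays in $N$.

\subsubsection*{Statement (2): complexity.}
Let $r=|N|$.
Let $b_m$ be the number of lists of $m$ distinct nonempty \emph{proper} subsets of $N$ that form a chain; necessarily $m\le r-1$.
There are $r!$ such chains with $r-1$ members, so $b_{r-1}=r!\,(r-1)!$.

Take such a list with $m<r-1$.
In its chain, extended by $\emptyset$ and $N$, some two neighbors differ by at least two states.
At least two sets lie strictly between them, and either can be appended to the list.
Hence $b_{m+1}\ge 2b_m$, and so $b_m\le 2^{m-r+1}b_{r-1}$ for all $m\le r-1$.

Every record arises from one of these lists, of some length $m$, by leaving it unchanged or by inserting $N$ at one of $m+1$ places.
The number of records is therefore at most
\[
  \sum_{m=0}^{r-1}(m+2)\,b_m
  \;\le\;\frac{r!\,(r-1)!}{2^{r-1}}\sum_{m=0}^{r-1}(m+2)\,2^m
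  \;=\;\frac{r!\,(r-1)!}{2^{r-1}}\cdot r\,2^{r}
  \;=\;2\cdot(r!)^2 ,
\]
where the sum telescopes because $(m+2)2^m=(m+1)2^{m+1}-m2^m$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection*{Statement (1): correctness.}
For a DAC or NAC $C$, the union of the entries of $L_t$ is $S_t\cap C$.
By induction on $t$, after reading $t$ letters of $w$ the macrostate consists of $S_t\cap W$ and the records $L_t$ of Section~\ref{sec:sccs}, and $S=S_t$.
By Proposition~\ref{prop:blocks}, $\A$ accepts $w$ if and only if some accepting run eventually stays in some block.
By Lemmas~\ref{lem:iwc}, \ref{lem:dac} and~\ref{lem:nac}, this happens if and only if $\Acc_C$ holds for some block $C$.

\subsubsection*{Statement (2): complexity.}
The number of macrostates is at most the product of the bounds in these three lemmas.
The formula $\Acc_C$ is a disjunction of $|C|$ Rabin pairs, and the blocks are disjoint.
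So there are at most $n$ pairs and $2n$ colors.
\qed

\subsection{Proof of Corollary~\ref{cor:parity}}

Section~\ref{sec:nac} and the proofs of Lemmas~\ref{lem:threads} and~\ref{lem:nac} are valid for any nonempty set of states $N$.
Take $N=Q$ as the only block.
The record then determines $S_t$, so we obtain a Rabin automaton for $\mathsf{L}(\A)$ with at most $2\cdot(n!)^2$ states.

Number the color of a red position $i$ by $2i-1$ and that of a green position $i$ by $2i$.
Whenever a position is red, so are all larger positions.
Hence some Rabin pair is satisfied exactly when the least color seen infinitely often exists and is even.
This condition is unchanged if each transition keeps only its least color, and a transition without colors receives $2n+1$.
\qed

\end{document}
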